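# Period doubling and high-dimensional chaos in Bloch arrays driven by short coherent pulses

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations have indicated that a train of coherent pulses can make Bloch oscillations in a lossy Kerr array chaotic. We prove this for short pulses and show that the chaos can have arbitrarily high dimension. When one resonator is pumped and the field decays strongly between pulses, the lattice reduces, at any coupling strength and with a controlled error, to the map $\theta\mapsto\varphi+\kappa\cos\theta$. This yields a sharp instability threshold, infinitely many period doublings, a horseshoe and, in finite arrays of any size, a strange attractor. For a Gaussian beam of width $w$, arbitrary lattice parameters and every sufficiently large amplitude $a$, the topological entropy is at least $\frac83w(\ln a)^{3/2}-O(\sqrt{\ln a})$ and the attractor has dimension at least $2w\sqrt{\ln a}-5$. These bounds also hold for polaritons, at every incoherent pump below the lasing threshold.

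## I. Introduction

A wave packet in a tilted periodic potential returns to its starting point at regular intervals. Light performs such Bloch oscillations in arrays whose resonance frequency grows linearly with the site number [1]. Kerr nonlinearity tends to wash them out [2], but in a lossy array a pump can renew them indefinitely.

Verbitskiy, Balanov and Yulin [3] studied such an array under a periodic train of coherent pulses. Their simulations show several period doublings followed by chaos. In the polariton version of the model they found chaos only very close to the lasing threshold. Kosior *et al.* [4] later found chaotic regimes under a continuous pump, also numerically.

Rigorous results cover less ground. Damped driven lattices are known to have global attractors, which reduce to one periodic state at strong damping [5]. Chaos has been proved for the Ikeda map of a single Kerr cavity [6,7] and for finite lattices close to an integrable one [8]. We know of no proof of period doubling or chaos for the driven tilted array.

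This paper gives such proofs without assuming weak coupling. It also obtains results that the simulations did not provide: a threshold formula, lower bounds on entropy and dimension that grow without limit, and polariton chaos far from the lasing threshold. The price is that the pulses must be short and strong. The particular pulse shape and amplitudes simulated in [3] are not covered.

Several ideas are borrowed. A sine map is the classical strong-loss limit of one Kerr cavity [6]. Shear-induced chaos in kicked systems is treated by the theory of Wang and Young [9–11]. The index argument for cascades goes back to Yorke and Alligood and to Franks [12]. Strongly excited oscillators are known to decouple from their neighbours [13], and our symbolic construction is in the spirit of the anti-integrable limit and of covering relations [14]. The new steps are the reduction of the whole lattice through the breakdown of self-trapping, and estimates that are uniform in a growing number of excited sites.

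Section II describes the model and the Bloch oscillation that follows each pulse. Section III treats the transition to chaos, and Section IV treats wide beams and polaritons. The results are summarized in the Conclusion and proved in the Appendices.

## II. Bloch oscillations in an array excited by short pulses

In the frame of the pump carrier, the model of [3] reads

$$
i\dot u=(H+\delta-i\gamma)u+|u|^2u+ia f(t)\,\xi,\qquad (Hu)_n=\mu n u_n-\sigma(u_{n+1}+u_{n-1}). \tag{1}
$$

Here $\mu,\sigma,\gamma>0$ are the tilt, coupling and loss, $\delta$ is the detuning, and $(|u|^2u)_n=|u_n|^2u_n$. The Kerr coefficient has been scaled to one; its sign can be reversed by $u_n\to(-1)^n\bar u_{-n}$. The beam profile is $\xi_n=e^{-n^2/w^2+ik_pn}$.

The envelope $f\ge0$ has period $T$. Within a period it is supported in $[0,\tau]$ and has unit integral. The case $\tau=0$ means the kick $u\to u+a\xi$. Norms are those of $\ell^2$, and $e_n$ is the unit vector at site $n$.

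The eigenvectors of $H$ are the Wannier–Stark states $W_m(n)=J_{n-m}(2\sigma/\mu)$, with eigenvalues $\mu m$. Hence $e^{-iHt}$ has the Bloch period $T_B=2\pi/\mu$.

We begin with kicks focused on one resonator, $\tau=0$ and $\xi=e_0$. Put

$$
B=e^{-\gamma T},\qquad \lambda=\frac{a^2B}{\gamma},\qquad t_*=\frac1{2\gamma}\ln\frac{a^2}{\gamma}=\frac T2+\frac{\ln\lambda}{2\gamma}.
$$

Write the field just before a kick as $aBy$, and let $F$ be the map that advances $y$ by one period. Since $\|F(y)\|=\|e_0+By\|$, the ball $\|y\|\le2$ absorbs all orbits when $B<1/2$.

A strong kick leaves the light self-trapped at site 0. Near $t=t_*$ the trap fails and the light spreads through the array. The following theorem says that the released wave always has the same shape.

**Theorem 1.** *There is a unit vector $\Psi$, depending only on $\sigma/\gamma$ and $\mu/\gamma$, with the following property. Fix $\Lambda$. Let $\lambda\le\Lambda$, $\|y\|\le20$, and let $a/\sqrt\gamma$ be large enough. Then for $t_*\le t\le T$*

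$$
u(t)=ae^{-\gamma t}\,e^{-i(\delta t+a^2/2\gamma+\lambda\,\mathrm{Re}\,y_0)}\,e^{-iH(t-t_*)}\Big[\Psi+O\big(\sqrt\gamma/a+e^{-2\gamma(t-t_*)}\big)\Big]. \tag{2}
$$

*Moreover, with $\Psi_*=e^{-iH(T-t_*)}\Psi$,*

$$
F(y)=e^{-i(\delta T+a^2/2\gamma+\lambda\,\mathrm{Re}\,y_0)}\,\Psi_*+O(\sqrt\gamma/a)\quad\text{in the }C^3\text{ norm}. \tag{3}
$$

*The constants depend only on $\Lambda$ and on upper bounds for $\sigma/\gamma$ and $\mu/\gamma$. Also $\|\Psi-e_0\|=O(\sigma/\gamma)$. The same statements hold for a finite array $|n|\le N$.*

The proof is in Appendix A. By (2), the second half of each period is a free damped Bloch oscillation. For $\sigma\ll\gamma$ it is the breathing oscillation $|u_n|\propto|J_n(\frac{4\sigma}{\mu}\sin\frac{\mu(t-t_*)}2)|$, which spans about $8\sigma/\mu$ sites.

## III. Nonlinear evolution from pulse to pulse

Let $G(t)=(e^{-iHt}\Psi)_0$ be the amplitude that the Bloch oscillation returns to the pumped site. Define

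$$
\kappa=\lambda\,|G(T-t_*)|,\qquad \varphi=\delta T+\frac{a^2}{2\gamma}-\arg G(T-t_*),\qquad \theta=\varphi+\lambda\,\mathrm{Re}\,y_0 .
$$

Up to the error in (3), the phase of successive Bloch oscillations obeys

$$
\theta\mapsto\varphi+\kappa\cos\theta. \tag{4}
$$

The energy just after a kick is $\|u\|^2=a^2+2\gamma(\theta-\varphi)+o(1)$, so it follows the same dynamics.

We use the amplitude as the bifurcation parameter, replacing $a$ by $a(1+Bh)$ with $|h|\le4\pi$. With the normalization of $y$ kept fixed, this turns $F(y)$ into $F(y+he_0)$. Its effect on (4) is to shift $\varphi$ by $\lambda h$.

**Theorem 2.** *Fix $\Lambda$ and $\epsilon>0$. Let $\lambda\le\Lambda$ and let $\gamma T$ be large enough. Then the following hold for Eq. (1).*

*(a) If $\kappa\le1-\epsilon$, one $T$-periodic solution attracts all solutions.*

*(b) If $\kappa\ge1+\epsilon$, then as $h$ grows a stable $T$-periodic solution undergoes period doubling at $\varphi=\varphi_1+o(1)$. It regains stability at $\varphi=\pi-\varphi_1+o(1)$. Here $\varphi_1=\arcsin(1/\kappa)-\sqrt{\kappa^2-1}$, the phases are taken modulo $2\pi$, and $o(1)\to0$ as $\gamma T\to\infty$.*

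*(c) If $\kappa$ exceeds an absolute constant $\kappa_0$, there is an interval of $h$ carrying a connected set of periodic solutions that starts from a stable $T$-periodic one. For every $k\ge0$ this set contains a point where a stable solution of least period $2^kT$ loses stability through a multiplier $-1$, and solutions of period $2^{k+1}T$ branch off. At the end of the interval the period map has a hyperbolic horseshoe.*

*(d) In a finite array of any size, if $\kappa=2\pi$, there is a set of $h$ of positive measure for which the period map has a Sinai–Ruelle–Bowen (SRB) measure. For these amplitudes, a set of initial fields of positive volume has a positive Lyapunov exponent.*

*The required size of $\gamma T$ depends only on $\Lambda$, $\epsilon$, upper bounds for $\sigma/\gamma$ and $\mu/\gamma$, and, in (d), the size of the array. For fixed $T$, parts (b)–(d) persist for all sufficiently small $\tau$ and $w$.*

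The proof is in Appendix B.

**Every value of $\kappa$ is accessible.** Suppose that no eigenvector of $H$ vanishes at site 0. For the infinite array this means $J_m(2\sigma/\mu)\ne0$ for all $m$, which excludes only a discrete set of ratios $\sigma/\mu$. For a finite array it excludes finitely many ratios: the two halves would have to share an eigenvalue, a polynomial condition that fails at $\sigma=0$.

Under this assumption $G$ is a nonzero almost periodic function. So there are $G_*,L>0$ such that $|G|\ge G_*$ somewhere in every time interval of length $L$. As $\lambda$ runs from $\kappa_1/G_*$ to $e^{2\gamma L}\kappa_1/G_*$, the time $T-t_*$ sweeps such an interval, and $\kappa$ reaches $\kappa_1$. Also $\kappa\le\lambda$, so $\kappa$ is small for small $\lambda$. By continuity, any prescribed $\kappa$ is attained for every large $T$, with $\Lambda$ independent of $T$.

**The threshold is explicit at strong loss.** Let $\gamma\to\infty$ with $\sigma$, $\mu$ and $T$ fixed. Then $\Psi\to e_0$, and $t_*\to T/2$ for $\lambda$ of order one. Since $(e^{-iHt}e_0)_0=J_0(\frac{4\sigma}{\mu}\sin\frac{\mu t}2)$, parts (a) and (b) place the first instability at

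$$
a^2\simeq\frac{\gamma\,e^{\gamma T}}{\big|J_0\big(\frac{4\sigma}{\mu}\sin\frac{\mu T}{4}\big)\big|}, \tag{5}
$$

provided the denominator is nonzero. This includes the main resonance $T=T_B$. The denominator is largest when $T$ is an *even* multiple of $T_B$, because the light spends half of each period trapped.

## IV. Wide beams and polariton systems

We now allow arbitrary loss, period and beam width. We also include the exciton reservoir of the polariton model in [3]:

$$
\begin{aligned}
i\dot u_n&=\big[\mu n+\delta+|u_n|^2+\eta\rho_n-i(\gamma-\rho_n)\big]u_n-\sigma(u_{n+1}+u_{n-1})+iaf\xi_n,\\
\dot\rho_n&=P-(\gamma_2+\beta|u_n|^2)\rho_n .
\end{aligned}\tag{6}
$$

Here $\gamma_2,\beta>0$, $\eta$ is real, and $P\ge0$ is the incoherent pump. The range $0\le\rho_n\le\rho_0=P/\gamma_2$ is invariant, and we work in it. Being below the lasing threshold means $\Gamma=\gamma-\rho_0>0$. Equation (1) is the case $P=0$.

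The period map has a compact global attractor $\mathcal A$, formed by the solutions that are bounded for all times (Appendix C).

**Theorem 3.** *Fix any $\sigma,\mu,\gamma,T,w>0$, any $\delta$ and $k_p$, and any reservoir parameters with $\Gamma>0$. There are positive constants $a_1,\epsilon_1,c_1,C$ such that the following holds for every $a\ge a_1$ and every pulse shape with $a^2\tau\le\epsilon_1$. Put $M=\lfloor w\sqrt{\ln a}\rfloor-2$.*

*(a) For each $|n|\le M$ there is a set $\mathcal S_n$ of at least $c_1a^2e^{-2n^2/w^2}$ integers with this property. For any choice of $k_{n,j}\in\mathcal S_n$, $j\in\mathbb Z$, some solution on the attractor has the phase of $u_n$ making $k_{n,j}$ turns during the $j$th period. A choice periodic in $j$ is realized by a periodic solution.*

*(b) The topological entropy per period and the Hausdorff dimension satisfy*

$$
h_{\rm top}\ \ge\ \tfrac83\,w(\ln a)^{3/2}-C\sqrt{\ln a},\qquad \dim_H\mathcal A\ \ge\ 2M+1. \tag{7}
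$$

The proof is in Appendix C. The lattice and beam of [3], with $\sigma=5$, $\mu=0.2$, $T=T_B$, $\gamma=0.025$ and $w=5$, are included.

Thus $2M+1$ resonators carry independent symbol sequences, and the chaotic set exists at every large amplitude. In this regime the centre of the beam stays self-trapped, and the leading term in (7) depends on the beam alone.

For polaritons the theorem holds however far the incoherent pump is below threshold. An intense field depletes the reservoir, which then changes each intensity by only a bounded amount per period. The restriction to near-threshold pumping seen in [3] is therefore not a general property of the model.

## V. Conclusion

We have proved that the pulse-driven Bloch array undergoes infinitely many period doublings and becomes chaotic. For a focused pump, the global dynamics is governed by the map (4), the instability threshold is $\kappa=1$, and finite arrays have observable strange attractors. For wide beams, in both Kerr and polariton arrays, the entropy and the attractor dimension grow without bound with the pump amplitude.

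The results are asymptotic, and we have not evaluated how large $\gamma T$ or $a$ must be. We do not prove Feigenbaum scaling of the bifurcation points. Theorem 3 does not assert that typical initial fields follow the chaotic orbits. A proof for the long pulses used in [3] remains open.

## Appendix A: Proof of Theorem 1

Rescale so that $\gamma=1$, and remove the factor $e^{-i\delta t}$. Put $s=t-t_*$ and $q=e^s$. The kick occurs at $s_0=-\ln a$, where $q=1/a$. After it,

$$
\|u\|^2=\nu q^{-2},\qquad \nu=\|e_0+By\|^2=1+O(B),\qquad B\le\Lambda/a^2 .
$$

Let $\Theta=\nu a^2/2$. The field $\tilde u=e^{i\Theta}u$ solves the same unforced equation.

**Trapped stage.** Write $\tilde u=ze_0+v$ with $v_0=0$. Let $b=e_1+e_{-1}$, and let $H_1$ be the restriction of $H$ to the sites $n\neq0$. Using $|z|^2=\nu q^{-2}-\|v\|^2$, we get

$$
i\dot z=(\nu q^{-2}-\|v\|^2-i)z-\sigma(v_1+v_{-1}),\qquad i\dot v=(H_1-i)v+|v|^2v-\sigma zb. \tag{A1}
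$$

Substitute

$$
z=q^{-1}Ec,\qquad v=\zeta-\sigma\nu^{-1}qEc\,b,\qquad E=\exp(i\nu q^{-2}/2).
$$

Since $i\dot E=\nu q^{-2}E$, the large terms cancel exactly:

$$
\begin{aligned}
i\dot c&=Q:=-\|v\|^2c-\sigma qE^{-1}(v_1+v_{-1}),\\
i\dot\zeta-(H_1-i)\zeta&=R:=|v|^2v+\sigma\nu^{-1}qE\,\big[c\,(2i-H_1)b+Qb\big].
\end{aligned}\tag{A2}
$$

The initial data satisfy $c(s_0)=1+By_0$ and $\|\zeta(s_0)\|\le C/a$.

On the set $|c-1|\le\frac12$, $\|\zeta\|\le Kq$, with $q\le1$, we have

$$
|Q|\le C_Kq^2,\qquad \|R\|\le Cq+C_Kq^3,\qquad \mathrm{Lip}(Q,R)\le C_Kq,
$$

where $C$ does not depend on $K$. The propagator of $H_1-i$ has norm at most one, and $\int_{-\infty}^sq\,ds=q$. Choose $K$ large, and then $s_1<0$ with $e^{s_1}$ small. The integral form of (A2) then maps this set of functions on $[s_0,s_1]$ into itself, and is a contraction with constant $\frac12$ in the supremum norm.

The same argument works on $(-\infty,s_1]$, with $\nu=1$ and data $(c,\zeta)=(1,0)$ at $-\infty$. It defines a limiting field $U(s)$, which by uniqueness does not depend on $K$ or $s_1$. Equations (A1) conserve $q^2\|U\|^2$, and this quantity tends to 1 as $s\to-\infty$. So $U$ solves the unforced lattice equation.

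Now compare the two solutions on $[s_0,s_1]$. Their data $(c,\zeta)$ at $s_0$ differ by $O(1/a)$. Replacing $\nu$ by 1 changes $E^{\pm1}$ by $O(Bq^{-2})$, and each $E^{\pm1}$ in (A2) comes with a factor $q$. So $Q$ and $R$ change by $O(B/q)$, whose integral is $O(Ba)=O(1/a)$. The contraction property gives

$$
\tilde u(s_1)=U(s_1)+O(1/a). \tag{A3}
$$

To bound derivatives, treat $y,c,\zeta$ and their conjugates as independent complex variables, with $y$ and $\bar y$ in a ball of radius 50. Then $|\mathrm{Im}\,\nu|\,q^{-2}\le CBa^2\le C\Lambda$, so $E^{\pm1}$ and $e^{\pm i\Theta}$ remain bounded. All the estimates above still hold, and the solution is holomorphic, being a uniform limit of Picard iterates. By Cauchy's inequalities, (A3) holds in $C^3$ on $\|y\|\le20$.

**Free stage.** For $s\ge s_1$ put $V=e^se^{iHs}\tilde u$. Then

$$
i\dot V=e^{-2s}e^{iHs}\,\mathcal N(e^{-iHs}V),\qquad \mathcal N(u)=|u|^2u .
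$$

The norm of $V$ is conserved. On bounded sets the right-hand side and its derivatives are $O(e^{-2s})$. Hence the maps $V(s_1)\mapsto V(s)$ are bounded in $C^4$, uniformly in $s$, and the limit

$$
\Psi=\lim_{s\to\infty}e^se^{iHs}U(s)
$$

exists and has unit norm. With (A3), this gives $V(s)=\Psi+O(a^{-1}+e^{-2s})$ in $C^3$.

Finally, $\Theta=a^2/2+\lambda\,\mathrm{Re}\,y_0+O(B)$, and $e^{-s}=aB\le\Lambda/a$ at $t=T$. This proves (2) and (3).

For $\sigma=0$ the limiting solution is $c=1$, $\zeta=0$. The terms containing $\sigma$ change it by $O(\sigma)$ at $s_1$. Afterwards, $\|e^{-iHs}e_0-e_0\|\le\sqrt2\sigma|s|$ shows that $V=\exp(ie^{-2s}/2)\,e_0$ solves the free-stage equation up to a residual $O(\sigma|s|e^{-2s})$. Thus $\Psi=e_0+O(\sigma)$. Nothing in the proof used that the array is infinite. ∎

## Appendix B: Proof of Theorem 2

Again set $\gamma=1$. Use as coordinates $\mathrm{Re}\,y_0$ and $p=a^{-1/2}y^\perp$, where $y^\perp$ collects the remaining real components of $y$. By (3),

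$$
DF=\mathrm{diag}(-\kappa\sin\theta,\,0)+O(a^{-1/2}). \tag{B1}
$$

The map $F$ is real analytic.

**Part (a).** For $a$ above a fixed constant, (B1) makes $F$ a contraction of the absorbing ball. For $a$ below that constant, Gronwall's inequality gives $\|DF\|\le Be^{Ca^2}$ in the variable $y$. This is less than one for large $T$.

In the remaining parts $\lambda\ge\kappa\ge1$, so $a\ge e^{T/2}$ is large.

**Multipliers.** By (B1), $DF$ is a small perturbation of a bounded rank-one operator, so it contracts two-dimensional areas. Along a periodic orbit, the product of these derivatives is a finite-rank operator plus one of norm less than one. Its spectrum of modulus $\ge1$ therefore consists of eigenvalues of finite multiplicity.

Two such eigenvalues, counted with multiplicity, would give an invariant real plane whose area is not contracted. So there is at most one, and it is real and simple. We call it $m$. An orbit without such an eigenvalue is stable.

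Suppose that, along an analytic branch of fixed points of $F^n$, the leading eigenvalue passes through $-1$. The fixed-point index of $F^{2n}$ (described below) then changes sign, so other fixed points of $F^{2n}$ branch off. They are not fixed by $F^n$, by the implicit function theorem. This is a period doubling.

**Part (b).** For $0\le\theta\le\pi$, the map (4) has the fixed point $\theta$ when $\varphi=\theta-\kappa\cos\theta$. Its multiplier is $-\kappa\sin\theta\ne1$, so the branch persists for $F$. The multiplier crosses $-1$ where $\kappa\sin\theta=1$. This gives the two stated values of $\varphi$.

**Part (c).** Choose $h$ so that $\varphi=-\kappa+2r/\kappa$ modulo $2\pi$, with $0\le r\le6$. Use this representative of $\varphi$ in $\theta$, and put $x=\kappa\theta/2$. On the box $|x|\le4$, $\|y^\perp\|\le2$, the map becomes

$$
(x,p)\mapsto(r-x^2,\,0)+\mathcal E,\qquad \|\mathcal E\|_{C^1}\le C\kappa^{-2}+C_\Lambda a^{-1/2}. \tag{B2}
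$$

We make this error small by taking $\kappa_0$ and then $T$ large. Periodic orbits in the box do not touch its boundary, because $|x|=4$ is mapped outside the box and the image has $\|y^\perp\|<2$.

*The two ends of the interval.* Orbits with $|x_j|\ge0.9$ for all $j$ are determined by their sign sequences. Indeed, the equations

$$
x_j=\pm\big(r-x_{j+1}+\mathcal E^x(x_j,p_j)\big)^{1/2},\qquad p_{j+1}=\mathcal E^p(x_j,p_j)
$$

are contracting on such sequences.

At $r=6$, every orbit that stays in the box has $|x_j|\ge1$, and the contraction realizes every sign sequence. The cone $\|dp\|\le|dx|$ is invariant and expanded. This is the horseshoe, and all its periodic orbits have $|m|>1$.

At $r=0$, points with $|x|\le0.9$ converge to a sink near $x=0$, and points with $|x|\ge1.1$ leave the box. The only other periodic orbit is therefore a saddle near $x=-1$. This saddle continues over the whole interval $0\le r\le6$, with $m>1$.

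*Index count.* The map (B2) is the sum of a compact map and a strict contraction, so Nussbaum's fixed-point index applies [15]. This index is additive and homotopy invariant. At a nondegenerate fixed point it equals $-1$ raised to the total multiplicity of the real eigenvalues greater than 1.

Let $Z_k$ be the set of triples $(r,x,p)$ fixed by $F^{2^k}$ whose orbit lies in the box. It is compact, by the same decomposition of the map. Let $C_k$ be the connected component of $Z_k$ containing the sink at $r=0$. The saddle branch is open and closed in $Z_k$, so $C_k$ meets $r=0$ only at the sink, whose index is $+1$.

The two end slices of $Z_k$ are finite. Hence $C_k$ lies in an open and closed subset of $Z_k$ with the same end slices as $C_k$. By homotopy invariance, the indices of the points of $C_k$ at $r=6$ add up to $+1$.

At $r=6$, a point of least period $2^j$ has index $\mathrm{sign}(1-m^{2^{k-j}})$. This is $+1$ only if $j=k$ and $m<-1$. So $C_k$ contains such an orbit.

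*Continuation.* Follow this orbit towards smaller $r$. While $m\le-1$, the number 1 is not an eigenvalue, and compactness and the implicit function theorem continue the orbit analytically. Its least period cannot drop, since $m$ would then be an even power of a real number.

No orbit at $r=0$ has $m\le-1$. So the analytic function $m(r)$ crosses $-1$ at some $r_k>0$, and just below $r_k$ the orbit is stable. This is the required period doubling. Since $C_k\subset C_{k+1}$, the union of the $C_k$ is connected.

**Part (d).** We use the theorem of Wang and Young [9] in the following form. Let $D$ be a finite-dimensional ball, let $\Phi_\varphi:S^1\times D\to S^1$ be a $C^3$ family, and put $g_\varphi=\Phi_\varphi(\cdot,0)$. Assume that at some $\varphi_*$:

1. $g_{\varphi_*}$ is a Misiurewicz map. It suffices [10] that it has negative Schwarzian derivative, nondegenerate critical points, only repelling periodic orbits, and critical orbits that stay away from the critical set.
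2. Each critical value moves with $\varphi$ at a different speed from the continuation of the point with which it coincides at $\varphi_*$.
3. At each critical point, the derivative of $\Phi_{\varphi_*}$ along $D$ is nonzero.

Then any family of embeddings of $S^1\times D$ into itself, with bounded Jacobian distortion and sufficiently $C^3$-close to $(\Phi_\varphi,0)$, has an SRB measure for a set of $\varphi$ of positive measure.

Write $G$ for $G(T-t_*)$. Introduce coordinates by $y=e^{-i(\theta+\arg G)}(\Psi_*+p)$, where now $p$ is real-orthogonal to $i\Psi_*$ and $\|p\|\le\frac12$. The leading term of (3) becomes $(\Phi_\varphi,0)$, with

$$
\Phi_\varphi=\varphi+\lambda\,\mathrm{Re}\big[e^{-i(\theta+\arg G)}(G+p_0)\big],\qquad g_\varphi=\varphi+2\pi\cos\theta .
$$

The error is small in $C^3$ jointly in $y$ and $h$, because $h$ only translates $y$.

Take $\varphi_*=\pi/2$. Both critical points, $0$ and $\pi$, are mapped to the fixed point $\pi/2$, whose multiplier is $-2\pi$. The Schwarzian derivative is $-1-\frac32\cot^2\theta<0$. By Singer's theorem a non-repelling periodic orbit would attract a critical point, so there is none. This gives condition 1.

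The critical values move with speed 1, and the fixed point with speed $1/(1+2\pi)$. This gives condition 2. The derivative of $\Phi$ along $\Psi_*$ at the critical points is $\pm2\pi$, which gives condition 3. The map $F$ is a diffeomorphism with constant Jacobian in $y$.

The required closeness is uniform in $T$. Otherwise, along a sequence of counterexamples with $T\to\infty$, we could extract limits of $\lambda$, $\Psi_*$ and $\varphi$ modulo $2\pi$, and the theorem would apply to the limiting family.

Area contraction makes all Lyapunov exponents but the first negative. An ergodic SRB measure without zero exponents determines the largest exponent for a set of initial points of positive volume [11]. This proves (d).

**Finite pulses.** In the interaction picture, the nonlinear term changes the field during a pulse by $O(\tau)$, together with its derivatives in $y$ and $h$. Also $\int_0^\tau f(t)e^{(iH+i\delta+\gamma)t}\xi\,dt\to e_0$ as $\tau,w\to0$. For fixed $T$ the period map therefore converges in $C^3$ and remains analytic. These are the only properties used in (b)–(d). ∎

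## Appendix C: Proof of Theorem 3

**The attractor.** Let $\chi_n=e^{\varkappa\min(|n|,N)}$, with $\varkappa>0$ and $2\sigma\sinh\varkappa\le\Gamma/2$. Equation (6) gives

$$
\tfrac{d}{dt}\|\chi u\|\le-\tfrac\Gamma2\|\chi u\|+af\|\chi\xi\|
$$

for every $N$. So solutions enter a fixed ball, and their tails become uniformly small. The second equation in (6) then makes the tails of $\rho_n-\rho_0$ small as well. As in [5], this yields a compact global attractor in $\ell^2\times\ell^\infty$.

**A set of states.** Put $A_n=ae^{-n^2/w^2}$ and $I_n=|u_n|^2$. Call $|n|\le M$ the core, and let $v=(u_n)_{|n|>M}$. The choice of $M$ and the Gaussian form give, as $a\to\infty$,

$$
A_M\ge e^{4M/w^2},\qquad A_{M+1}\to\infty,\qquad \frac{A_{M+1}}{A_M}\to0,\qquad A_{n-1}A_{n+1}\le A_n^2. \tag{C1}
$$

Let $B=e^{-\gamma T}$, $\psi_*=\arccos(-B/2)$ and $g=2B\sin\psi_*$. Fix $K$ with $e^{-\Gamma T/2}(K+4)\le K$. We shall choose a small $\epsilon$, then $\epsilon_1$, then $a_1$. Constants are independent of $a$, $n$ and $f$.

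Let $\mathcal K$ be the set of states just before a pulse with $0\le\rho_n\le\rho_0$, $\|v\|\le KA_{M+1}$ and, in the core,

$$
u_n=Ba\xi_n\sqrt{1+x_n}\,e^{i\psi_n},\qquad |x_n|\le2g\epsilon,\qquad |\psi_n-\psi_*|\le\epsilon .
$$

In the coordinates $(\psi,x,v,\rho)$ this set is convex, and it is compact in the product topology.

**Step 1: the pulse.** Starting in $\mathcal K$, we have $\|u\|\le Ca$ throughout the period. During the pulse, $\frac d{dt}|u_n|\le A_nf+Ca$, so $|u_n|\le CA_n$ in the core. Integrating (6) with $a^2\tau\le\epsilon_1$ gives

$$
u_n(\tau)=u_n(0)+a\xi_n+O(\epsilon_1A_n).
$$

Similarly $\|v(\tau)\|\le(K+3)A_{M+1}$, because the pump outside the core has norm at most $2A_{M+1}$.

Since $|1+Be^{i\psi_*}|=1$, we obtain $I_n(\tau)=A_n^2(1+X_n)$, where

$$
X_n=\tfrac12B^2x_n-g(\psi_n-\psi_*)+O(\epsilon^2+\epsilon_1).
$$

Choose $\epsilon$ and $\epsilon_1$ so that the error is at most $\omega:=\frac12(1-B^2)g\epsilon$. Then

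$$
|X_n|\le2g\epsilon-\omega,\qquad\text{and}\qquad \mp X_n\ge\omega\ \text{ when }\psi_n=\psi_*\pm\epsilon. \tag{C2}
$$

We also require $1-3g\epsilon>e^{-2/w^2}(1+3g\epsilon)$.

**Step 2: each bond transfers a bounded energy.** Consider the maximal time interval after $\tau$, within the period, on which

$$
\big|e^{2\gamma(t-\tau)}I_n/A_n^2-1\big|\le3g\epsilon\quad(|n|\le M),\qquad \|v\|\le(K+4)A_{M+1}. \tag{C3}
$$

Let $Y_n=\bar u_nu_{n+1}$. Equation (6) gives

$$
\dot I_n=-2(\gamma-\rho_n)I_n+2\sigma\,\mathrm{Im}(Y_{n-1}-Y_n). \tag{C4}
$$

Take $0\le n\le M$; the bonds on the other side are treated in the same way. By (C1) and (C3),

$$
\Delta:=I_n-I_{n+1}\ge A_n^2/C,\qquad |Y_n|\le CA_nA_{n+1},\qquad |\dot\Delta|\le C(A_n^2+A_nA_{n-1}).
$$

Moreover $\dot Y_n=i\Delta Y_n+\mathcal R$, where

$$
\mathcal R=O(1)\,Y_n+i\sigma\big(I_n-I_{n+1}+\bar u_nu_{n+2}-\bar u_{n-1}u_{n+1}\big).
$$

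The tilt enters $\mathcal R$ only through the frequency difference $\mu$ between neighbours. The last inequality in (C1) gives $\mathcal R=O(A_n^2)$. Integrating by parts,

$$
i\int Y_n\,dt=\Big[\frac{Y_n}{\Delta}\Big]+\int\frac{Y_n\dot\Delta}{\Delta^2}\,dt-\int\frac{\mathcal R}{\Delta}\,dt=O(1). \tag{C5}
$$

The middle term is bounded by the same inequality in (C1). The estimate (C5) holds on every subinterval, so it also holds with the weights $e^{2\gamma t}$ and $e^{2\Gamma t}$.

The reservoir equation gives $\beta\int\rho_nI_n\,dt\le\rho_0+PT$. Integrating (C4) in the core, and its sum over $|n|>M$, we find

$$
I_n(t)=e^{-2\gamma(t-\tau)}I_n(\tau)+O(1),\qquad \|v(t)\|^2\le e^{-2\Gamma(t-\tau)}\|v(\tau)\|^2+O(1). \tag{C6}
$$

For large $a$ these bounds improve (C3) strictly, so they hold up to $t=T$.

At $t=T$, the new value of $x_n$ is $X_n+o(1)$, and $\|v\|\le KA_{M+1}$. Thus all the conditions defining $\mathcal K$ are reproduced, except possibly those on the phases.

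**Step 3: the phases.** In the core,

$$
\tfrac d{dt}\arg u_n=-I_n-\mu n-\delta-\eta\rho_n+\sigma\,\mathrm{Re}\frac{u_{n+1}+u_{n-1}}{u_n}=-I_n+O(A_n).
$$

Here we used that $M$ and the ratios of neighbouring amplitudes are at most $Ce^{2M/w^2}\le CA_n$.

At $t=\tau$ the argument of $u_n/\xi_n$ lies in $(0,\pi)$. Continue it to $t=T$ and call the result $\hat\psi_n$. By (C6),

$$
\hat\psi_n=-SA_n^2(1+X_n)+O(A_n),\qquad S=\frac{1-e^{-2\gamma(T-\tau)}}{2\gamma}.
$$

We say that the phase makes $k$ turns if $\hat\psi_n+2\pi k$ lies in the window $|\psi-\psi_*|\le\epsilon$.

Let $\mathcal S_n$ be the set of integers $k$ with $|2\pi k-SA_n^2|\le\frac12\omega SA_n^2$. It has at least $c_1A_n^2$ elements. For $k\in\mathcal S_n$ and any $\psi'$ in the window, put $D_n=\hat\psi_n+2\pi k-\psi'$. By (C2), for large $a$,

$$
\pm D_n\ge\tfrac12\omega SA_n^2-O(A_n)>0\qquad\text{when }\psi_n=\psi_*\pm\epsilon. \tag{C7}
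$$

**Step 4: realizing the symbols.** Fix the integers $k_{n,j}$. Define a map of $\mathcal K^{\mathbb Z}$ into itself as follows.

- The new $(x,v,\rho)$ at time $j+1$ are those obtained by evolving the old state at time $j$ for one period.
- The new phase at time $j$ is the point of the window nearest to $\psi_{n,j}-D_{n,j}$. Here $D_{n,j}$ is computed from the old state at time $j$, with $k=k_{n,j}$ and $\psi'=\psi_{n,j+1}$.

This map is continuous in the product topology. Indeed, the difference of two bounded solutions obeys a Gronwall inequality in the supremum norm with weight $2^{-|n|}$, since the real term $\mu n$ does not affect moduli. By the Schauder–Tychonoff theorem the map has a fixed point.

By (C7), no phase of the fixed point lies at an end of the window. Hence all $D_{n,j}$ vanish. The fixed point is therefore a true bounded solution with the prescribed numbers of turns. For periodic $k_{n,j}$, apply the same argument to the subset of periodic sequences. This proves (a).

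**Step 5: entropy and dimension.** The orbits that remain in $\mathcal K$, with all turn numbers in $\mathcal S_n$, form a compact invariant subset of $\mathcal A$. The turn numbers are continuous on this set, and by (a) they map it onto the full shift on $\prod_n\mathcal S_n$. With $\ell=w\sqrt{\ln a}$,

$$
h_{\rm top}\ge\sum_{|n|\le M}\ln(c_1A_n^2)=\frac2{w^2}\sum_{|n|\le M}(\ell^2-n^2)-O(\ell)=\frac{8\ell^3}{3w^2}-O(\ell).
$$

This is the first bound in (7).

Finally, repeat Step 4 for $j\le0$ only, holding the phases at $j=0$ at arbitrary values in the window. The resulting solution is bounded for all times, so it lies on $\mathcal A$. The Lipschitz map $u\mapsto(\psi_n)_{|n|\le M}$ thus sends $\mathcal A\cap\mathcal K$ onto a cube of dimension $2M+1$. Lipschitz maps do not increase Hausdorff dimension, which gives the second bound. ∎
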